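\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\Large\bf Identifiability of multistate promoters from one stationary mRNA distribution: irregular systems, coalescing transcription rates and moment bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} In the standard model of stochastic transcription, a hidden Markov chain with $n$ states, the promoter, sets the rate at which mRNA is produced. Lippitt, Sethuraman and Tang asked whether the stationary distribution of the mRNA count determines the promoter. We answer this question by means of a linear differential system of Poincar\'e rank one. In the first part, we take any strongly connected state graph, any non-constant list of transcription rates, and generic switching rates. We prove that the first $2n^2-3n+2$ moments of the count determine the law of the whole transcription-rate process, among all promoters with at most $n$ states. If the transcription rates are pairwise distinct, they determine every parameter. In the second part, we treat the full model, which has $n^2$ parameters. Its first $n^2$ moments generically leave finitely many candidates, and one further moment of high order selects the true one. Examples show that neither the genericity nor the bound on the number of states can be dropped.

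\section{Introduction}

A \emph{promoter} with $n$ states is a pair $\mathcal P=(Q,u)$, where $Q$ is the generator of an irreducible continuous-time Markov chain on $\{1,\dots,n\}$ and $u\in[0,\infty)^n$. It defines a Markov chain $(\sigma_t,M_t)$ with transitions
\begin{equation}\label{model}
(i,m)\to(j,m)\ \text{ at rate }Q_{ij},\qquad
(i,m)\to(i,m+1)\ \text{ at rate }u_i,\qquad
(i,m)\to(i,m-1)\ \text{ at rate }m .
\end{equation}
Here $\sigma_t$ is the state of a gene and $M_t$ is the number of its mRNA molecules. The $Q_{ij}$, $i\ne j$, are the \emph{switching rates}, and the $u_i$ are the \emph{transcription rates}. Time is measured in mean mRNA lifetimes, since a stationary distribution cannot fix the unit of time. In queueing theory, \eqref{model} is the $M/M/\infty$ queue in a Markovian environment \cite{OP}.

We always consider the stationary chain. The law of $M=M_0$ will be called the \emph{mRNA law}. This is the law sampled by an experiment that counts molecules once in each of many cells. The process $(u_{\sigma_t})_{t\in\R}$ will be called the \emph{rate process}. Conditionally on the path of $\sigma$, the count $M$ is Poisson with mean
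\begin{equation}\label{X}
X=\int_0^\infty e^{-t}\,u_{\sigma_{-t}}\,dt .
\end{equation}
Thus the law of the rate process is the most that one can hope to recover from the mRNA law. If the $u_i$ are pairwise distinct, recovering it means recovering $(Q,u)$ up to a relabelling of the states. In many models some of the $u_i$ coalesce, for example because several states are inactive. The rate process is then an aggregated Markov chain, and the information that its law carries about $Q$ has been studied at length \cite{FR,Kie,Ryd}.

For the two-state model with one inactive state, Peccoud and Ycart \cite{PY} expressed the three parameters through three moments. For promoters with a single active state, Herbach \cite{Her} expressed the mRNA law by a hypergeometric function, whose parameters are eigenvalues of $-Q$ and of one of its principal submatrices. He also showed that $Q$ is determined by the stationary law of a multivariate process underlying the model, which is not observed. Lippitt, Sethuraman and Tang \cite[Section 3.2]{LST} raised the identifiability question for the law of $M$ itself. They singled out the case of pairwise distinct transcription rates and left it open.

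Numerical studies show that different promoters can have very close mRNA laws \cite{Nic}; see also the review \cite{Mil}. Time-dependent observations have been used to discriminate between such models \cite{Nic} and to identify related switching processes \cite{CBB}. We know of no earlier theorem that recovers a general $n$-state promoter from its mRNA law alone.

Our tool is the differential system
\begin{equation}\label{sys}
z\frac{dY}{dz}=(zU+V)\,Y,\qquad U=\diag(u_1,\dots,u_n),\qquad V=Q^{T},
\end{equation}
satisfied by the generating functions $Y_i(z)=\mathbb E\bigl[(1+z)^M\mathbf 1_{\sigma_0=i}\bigr]$. It has a simple pole at $z=0$ and an irregular singular point at $z=\infty$. The mRNA law gives only the sum
\begin{equation}\label{g}
g(z)=\ell\,Y(z)=\sum_{k\ge0}m_k\frac{z^k}{k!},\qquad \ell=(1,\dots,1),
\end{equation}
where $m_k=\mathbb E[M(M-1)\cdots(M-k+1)]=\mathbb E[X^k]$. We call the $m_k$ simply the \emph{moments}. Knowing $m_1,\dots,m_K$ is the same as knowing the first $K$ ordinary moments of $M$. The problem is therefore to recover a system from one linear form in one of its solutions.

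\subsubsection*{Results}

{\bf (1)} In {\bf Theorem \ref{thm:main}} and Corollary \ref{cor:main} we give an explicit criterion. We call a promoter \emph{regular} if it satisfies three rank conditions and one non-resonance condition (Definition \ref{def:reg}). If $\mathcal P$ is regular with $n$ states, then every promoter with the same mRNA law has at least $n$ states. If it has exactly $n$, its rate process has the same law as that of $\mathcal P$. The eigenvalues of $U$ may coalesce in any way, and no genericity is required of the second promoter.

\smallskip
{\bf (2)} In {\bf Theorem \ref{thm:mom}} we prove that any two promoters with at most $n$ states have the same mRNA law as soon as they share the first
\begin{equation}\label{K}
K_n=2n^2-3n+2
\end{equation}
moments. This holds for all values of the parameters.

\smallskip
{\bf (3)} {\bf Theorem \ref{thm:gen}} is the main result. Fix a strongly connected graph of allowed transitions and a non-constant vector $u$. For all switching rates outside an algebraic hypersurface, $m_1,\dots,m_{K_n}$ determine the law of the rate process among all promoters with at most $n$ states. When the $u_i$ are distinct, they determine the graph and all the rates. Hence the question of \cite{LST} has a positive answer for generic rates, for every $n$ and every graph. Section \ref{sec:sharp} shows that the exceptional set can be non-empty.

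\smallskip
{\bf (4)} In {\bf Theorem \ref{thm:opt}} all $n^2$ parameters are free. Generically, the first $n^2$ moments leave finitely many promoters, and no smaller number of moments does so. Any one additional moment of sufficiently high order then determines the promoter.

\smallskip
The proofs use several classical devices. Invariant subspaces of a differential system are detected in exterior powers, as in \cite[Chapter 4]{PS}. The bound \eqref{K} comes from a determinant argument of the kind used for Shidlovsky's lemma \cite{BB,Fis}. Result (4) uses the sign count familiar from Angelesco systems \cite{NS}, and the Laplace transform that turns \eqref{sys} into a Fuchsian system \cite{BJL}. What is specific to our problem is the conservation law $\ell V=0$, together with the absence of positive eigenvalues of $V$.

All our statements concern exact distributions. They do not say how many cells are needed in practice, and so they do not conflict with the near-coincidences found in \cite{Nic}.

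\section{The mRNA law as a solution of an irregular system}\label{sec:sys}

The variable $M$ is stochastically dominated by a Poisson variable, so the functions $Y_i$ are entire. Multiplying the stationary equations of \eqref{model} by $(1+z)^m$ and summing over $m$ gives \eqref{sys}. The value $Y(0)$ is the stationary distribution $\pi$ of $Q$. It is convenient to keep only the following algebraic features of this system.

\begin{definition}
A {\bf triple} of size $n$ consists of complex $n\times n$ matrices $U,V$ and a non-zero row vector $\ell$, such that $\ell V=0$, the eigenvalue $0$ of $V$ is algebraically simple, and no positive integer is an eigenvalue of $V$.
\end{definition}

For a triple there is a unique column vector $\pi$ with $V\pi=0$ and $\ell\pi=1$. The system $zY'=(zU+V)Y$ has a unique power series solution with $Y(0)=\pi$, namely
\begin{equation}\label{rec}
Y=\sum_{k\ge0}y_kz^k,\qquad y_0=\pi,\qquad y_k=(k-V)^{-1}Uy_{k-1}.
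\end{equation}
This solution is entire. We put $g=\ell Y$ and $m_k=g^{(k)}(0)$. Every promoter gives a triple, because $0$ is a simple eigenvalue of an irreducible generator and the other eigenvalues have negative real parts. Objects attached to a second triple will carry a tilde.

We say that a constant $n\times\wt n$ matrix $T$ {\bf intertwines} two triples if
\begin{equation}\label{int}
UT=T\wt U,\qquad VT=T\wt V,\qquad \ell T=\wt\ell .
\end{equation}
If $T$ is also invertible, the triples, or the corresponding promoters, are {\bf similar}.

\begin{lemma}\label{lem:int}
If the triples of two promoters are intertwined, their rate processes have the same law. If they are similar and the $u_i$ are pairwise distinct, the promoters differ by a relabelling of the states.
\end{lemma}

\begin{proof}
By \eqref{int}, $VT\wt\pi=0$ and $\ell T\wt\pi=1$, so $T\wt\pi=\pi$. For $t_0<\dots<t_r$ and integers $k_j\ge0$,
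\[
\mathbb E\prod_{j=0}^r u_{\sigma_{t_j}}^{k_j}
=\ell\,U^{k_r}e^{(t_r-t_{r-1})V}U^{k_{r-1}}\cdots e^{(t_1-t_0)V}U^{k_0}\pi .
\]
Substitute $\pi=T\wt\pi$ and move $T$ to the left. We find that the two bounded processes have the same mixed moments, hence the same law. If the $u_i$ are distinct and $T$ is invertible, then $UT=T\wt U$ forces $T$ to have exactly one non-zero entry in each row and column. These entries equal $1$ because $\ell T=\wt\ell$.
\end{proof}

Suppose that $U$ is diagonalizable. For $a\in\C$, let $P_a$ be its spectral projector, with $P_a=0$ if $a$ is not an eigenvalue, and set
\[
V_D=\sum_a P_aVP_a .
\]
This matrix commutes with $U$. For a promoter, it is obtained from $V$ by deleting the entries that join states with different transcription rates.

\begin{definition}\label{def:reg}
A triple with diagonalizable $U$ is {\bf regular} if the following conditions hold.
\begin{itemize}
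\item[(A)] No eigenvector of $V$ is annihilated by both $\ell$ and $\ell U$.
\item[(B)] No common eigenvector of $U$ and $V_D$ is annihilated by $\ell$.
\item[(C)] The only subspace containing $\pi$ and invariant under $U$ and $V$ is $\C^n$.
\item[(D)] Let $\beta_1,\dots,\beta_n$ be the eigenvalues of $V_D$ and $\lambda_1,\dots,\lambda_n$ those of $V$, listed with multiplicity. For index sets $I,J$ with $1\le|I|=|J|\le n-1$, the number $\sum_{i\in I}\beta_i-\sum_{j\in J}\lambda_j$ is never a positive integer.
\end{itemize}
\end{definition}

\begin{remark}
Conditions (A) and (B) are observability conditions, written in the eigenvector form of Hautus \cite{Hau}. For a promoter with distinct $u_i$, conditions (B) and (C) always hold. Indeed, the invariant subspaces of $U$ are then coordinate subspaces, and all entries of $\ell$ and $\pi$ are positive.
\end{remark}

\begin{theorem}\label{thm:main}
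Let $(U,V,\ell)$ be a regular triple of size $n$, and let $(\wt U,\wt V,\wt\ell)$ be a triple of size $\wt n$ with $\wt g=g$. Assume that $\wt U$ is diagonalizable or that $U$ has simple spectrum. Then:
\begin{itemize}
\item[(i)] $\wt n\ge n$, and if $\wt n=n$ the triples are similar;
\item[(ii)] if $\wt U$ is diagonalizable and the second triple satisfies {\rm(C)} and {\rm(D)}, the triples are intertwined, whatever the value of $\wt n$.
\end{itemize}
\end{theorem}

Together with Lemma \ref{lem:int} and \eqref{X}, this gives the following criterion.

\begin{corollary}\label{cor:main}
Let $\mathcal P$ be a regular promoter with $n$ states, and let $\wt{\mathcal P}$ be any promoter with at most $n$ states. The following are equivalent: the mRNA laws coincide; the laws of the rate processes coincide; the promoters are similar. If the $u_i$ are pairwise distinct, these conditions mean that $\wt{\mathcal P}$ is a relabelling of $\mathcal P$.
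\end{corollary}

\subsection{Proof of Theorem \ref{thm:main}}

For a row vector $r$ with entries in $\C(z)$, put
\begin{equation}\label{D}
\mathcal Dr=zr'+r(zU+V),\qquad\text{so that}\qquad (\mathcal Dr)Y=z\,(rY)' .
\end{equation}
Since $\ell V=0$, we have $\mathcal D\ell=z\,\ell U$, and therefore $g'=\ell UY$.

\subsubsection{Step 1. From $g$ to the components of $Y$}

\begin{lemma}\label{lem:cyc}
If {\rm(A)} holds, every $Y_i$ is a $\C(z)$-linear combination of $g$ and its derivatives.
\end{lemma}

\begin{proof}
The common kernel of $\ell$ and of the rows $\ell UV^j$, $j\ge0$, is invariant under $V$. By (A) it contains no eigenvector of $V$, so it is zero. The row $\mathcal D^j(\ell U)$ is polynomial in $z$, with value $\ell UV^j$ at $z=0$. Hence $\ell$ and the rows $\mathcal D^j(\ell U)$ have rank $n$ at $z=0$, and so also over $\C(z)$. Applied to $Y$, they give $g$ and $(z\,d/dz)^jg'$.
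\end{proof}

\subsubsection{Step 2. Linear independence of the components}

\begin{proposition}\label{prop:ind}
If $U$ is diagonalizable and {\rm(C)} and {\rm(D)} hold, then $Y_1,\dots,Y_n$ are linearly independent over $\C(z)$.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the space of rational rows $r$ with $rY=0$, and let $\mathcal N\subset\C(z)^n$ be its annihilator. By \eqref{D}, $\mathcal R$ is stable under $\mathcal D$. Hence $\mathcal N$ is stable under $y\mapsto(zU+V)y-zy'$. Its dimension $k$ is positive because $Y\neq0$. Suppose that $k<n$.

Choose a generator
\[
\xi=\xi_0+\xi_1z+\dots+\xi_dz^d,\qquad \xi_j\in\textstyle\bigwedge^k\C^n,\quad \xi_d\ne0,
\]
of the line $\bigwedge^k\mathcal N$, whose polynomial coordinates have no common zero. In particular $\xi_0\ne0$. For a matrix $A$, let $\wh A$ denote its action on $\bigwedge^k\C^n$ as a derivation. The eigenvalues of $\wh A$ are the sums of $k$ eigenvalues of $A$. The stability of $\mathcal N$ gives
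\[
(z\wh U+\wh V)\xi-z\xi'=f\,\xi,\qquad f\in\C(z).
\]
Since $\xi$ vanishes nowhere, $f$ is a polynomial, and comparison of degrees shows that $f=\alpha z+\lambda$. With $\xi_{-1}=0$, the coefficients of $z^0$, $z^{d+1}$ and $z^d$ give
\begin{equation}\label{three}
\wh V\xi_0=\lambda\xi_0,\qquad
\wh U\xi_d=\alpha\xi_d,\qquad
(\wh U-\alpha)\xi_{d-1}+(\wh V-d-\lambda)\xi_d=0 .
\end{equation}
The operator $\wh U$ is diagonalizable. Since $[U,P_aVP_b]=(a-b)P_aVP_b$, the derivation defined by $P_aVP_b$ maps the $\alpha$-eigenspace of $\wh U$ into the $(\alpha+a-b)$-eigenspace. Projecting the last equation of \eqref{three} onto the $\alpha$-eigenspace, we therefore obtain
\[
\wh{V_D}\,\xi_d=(d+\lambda)\,\xi_d .
\]
Thus $d+\lambda$ is a sum of $k$ eigenvalues of $V_D$, while $\lambda$ is a sum of $k$ eigenvalues of $V$. Condition (D) forces $d=0$.

So $\xi$ is constant, and $\mathcal N=N_0\otimes\C(z)$ for a $k$-dimensional subspace $N_0\subset\C^n$. For $y\in N_0$ we have $zUy+Vy\in\mathcal N$, so $N_0$ is invariant under $U$ and $V$. A constant row annihilating $N_0$ belongs to $\mathcal R$, and hence annihilates $Y(0)=\pi$. Therefore $\pi\in N_0$, contrary to (C).
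\end{proof}

\subsubsection{Step 3. Gauge transformations that preserve the observation are constant}

\begin{proposition}\label{prop:gauge}
Consider two triples, the first with diagonalizable $U$ and satisfying {\rm(A)} and {\rm(B)}. Assume that $\wt U$ is diagonalizable or that $U$ has simple spectrum. Then every rational $n\times\wt n$ matrix $T(z)$ such that
\begin{equation}\label{gauge}
zT'=(zU+V)T-T(z\wt U+\wt V),\qquad \ell T=\wt\ell ,
\end{equation}
is constant and intertwines the triples.
\end{proposition}

\begin{proof}
Suppose that $T$ has a pole of order $p$ at some $z_0\ne0$. Then the left side of the differential equation has a pole of order $p+1$, and the right side a pole of order at most $p$. This is impossible, so $T$ is a Laurent polynomial. Multiplying the differential equation on the left by $\ell$, and using $\ell V=0$, $\ell T=\wt\ell$ and $\wt\ell\,\wt V=0$, we find a second constant row:
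\begin{equation}\label{second}
\ell UT=\wt\ell\,\wt U .
\end{equation}

\underline{The point $z=0$.} Suppose that $T=Sz^{-p}+O(z^{1-p})$ with $p\ge1$ and $S\ne0$. Then $-pS=VS-S\wt V$, so the image of $S$ is invariant under $V$ and contains an eigenvector of $V$. But $\ell S=0$ by \eqref{gauge}, and $\ell US=0$ by \eqref{second}. This contradicts (A). Hence $T$ is a polynomial.

\underline{The point $z=\infty$.} Suppose that $T=Sz^p+S_1z^{p-1}+\cdots$ with $p\ge1$ and $S\neq0$. Then
\begin{equation}\label{top}
\ell S=0,\qquad US=S\wt U,\qquad pS=VS-S\wt V+US_1-S_1\wt U .
\end{equation}
The image of $S$ is invariant under $U$. We claim that it is also invariant under $V_D$. If $U$ has simple spectrum, this holds because $V_D$ is a polynomial in $U$. If $\wt U$ is diagonalizable, the second equation of \eqref{top} gives $P_aS=S\wt P_a$ for every $a$. Multiply the third equation by $P_a$ on the left and by $\wt P_a$ on the right. The terms with $S_1$ cancel, and summing over $a$ gives
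\[
pS=V_DS-S\wt V_D ,
\]
which proves the claim. Since $U$ and $V_D$ commute, they have a common eigenvector in the image of $S$. It is annihilated by $\ell$, contrary to (B).

Hence $T$ is constant, and \eqref{gauge} reduces to \eqref{int}.
\end{proof}

\subsubsection{Step 4. Conclusion}

All derivatives of $g=\wt\ell\,\wt Y$ lie in the $\C(z)$-span of the $\wt Y_j$. By Lemma \ref{lem:cyc}, $Y=T\wt Y$ for a rational $n\times\wt n$ matrix $T$. By Proposition \ref{prop:ind}, the $Y_i$ are independent over $\C(z)$. Hence $\wt n\ge n$ and $T$ has rank $n$.

If $\wt n=n$, it follows that the $\wt Y_j$ are independent too. In case (ii) they are independent by Proposition \ref{prop:ind}. Substituting $Y=T\wt Y$ into the first system and into $g=\wt g$, we obtain
\[
\bigl(zT'+T(z\wt U+\wt V)-(zU+V)T\bigr)\wt Y=0,\qquad (\ell T-\wt\ell)\,\wt Y=0 .
\]
By independence, \eqref{gauge} holds, and Proposition \ref{prop:gauge} completes the proof. \hfill$\Box$

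\section{Finitely many moments determine the law}

No regularity is assumed in this section.

\begin{theorem}\label{thm:mom}
Consider two triples of sizes $n$ and $\wt n$. If $m_k=\wt m_k$ for $1\le k\le\binom{n+\wt n-1}{2}+1$, then $g=\wt g$. In particular, two promoters with at most $n$ states and the same first $K_n$ moments have the same mRNA law.
\end{theorem}

\begin{proof}
Put $N=n+\wt n$ and form the direct sums
\[
\mathbf U=U\oplus\wt U,\qquad \mathbf V=V\oplus\wt V,\qquad Z=\begin{pmatrix}Y\\ \wt Y\end{pmatrix},\qquad L=(\ell,-\wt\ell).
\]
Define $\mathcal D$ by \eqref{D} with $\mathbf U,\mathbf V$ in place of $U,V$. Suppose that $h=LZ=g-\wt g$ is not zero, and let $\kappa\ge1$ be its order at $z=0$. We must show that $\kappa-1\le\binom{N-1}2$.

Set $r_0=L$, $r_1=L\mathbf U$, and $r_{j+1}=\mathcal Dr_j$ for $j\ge1$. Then $\mathcal Dr_0=zr_1$. For $j\ge1$, the row $r_j$ is polynomial of degree at most $j-1$, and $r_jZ=(z\,d/dz)^{j-1}h'$. Let $s\le N$ be the largest integer such that $r_0,\dots,r_{s-1}$ are independent over $\C(z)$. Their span $\mathcal S$ is stable under $\mathcal D$. The $s\times N$ matrix $R$ with these rows satisfies
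\begin{equation}\label{small}
RZ=O(z^{\kappa-1}).
\end{equation}

Let $\mathcal O$ be the ring of rational functions regular at $0$. The quotient $\mathcal O^N/(\mathcal S\cap\mathcal O^N)$ is torsion-free, so $\mathcal S\cap\mathcal O^N$ is a direct summand of $\mathcal O^N$. Let the rows of $B$ be a basis of it. Then $B(0)$ has rank $s$, and there are $s\times s$ matrices $F,C$ over $\mathcal O$ with
\[
R=FB,\qquad \mathcal DB=CB .
\]

The vector $w=BZ$ is holomorphic at $0$ and satisfies $zw'=Cw$. It is not zero, since the first entry of $Fw$ is $h$. If $e\ge0$ is its order at $0$, its leading coefficient is an eigenvector of $C(0)$ with eigenvalue $e$. Now $B(0)\mathbf V=C(0)B(0)$ and $B(0)$ has full row rank, so every eigenvalue of $C(0)$ is an eigenvalue of $\mathbf V$. None of these is a positive integer. Hence $e=0$, that is, $w(0)\ne0$.

Multiplying \eqref{small} by the adjugate of $F$ gives $(\det F)\,w=O(z^{\kappa-1})$. Therefore $\ord_0\det F\ge\kappa-1$. On the other hand, choose a set $J$ of $s$ columns such that the submatrix $B_J(0)$ is invertible. Then $\det R_J=\det F\det B_J$ is a non-zero polynomial, of degree at most $\sum_{j=1}^{s-1}(j-1)=\binom{s-1}2$. We conclude that
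\[
\kappa-1\le\ord_0\det F=\ord_0\det R_J\le\binom{N-1}{2}.
\]
The last assertion follows from $\binom{2n-1}{2}+1=K_n$.
\end{proof}

\section{Generic identifiability on every state graph}\label{sec:gen}

Let $\Gamma$ be a strongly connected directed graph on $\{1,\dots,n\}$, $n\ge2$, without loops and with arc set $E$. For $x=(x_{ij})\in(0,\infty)^E$, let $Q(x)$ be the generator with rates $x_{ij}$ on the arcs and no other transitions.

\begin{definition}
A promoter with $n$ states is {\bf identifiable} if every promoter with at most $n$ states and the same moments $m_1,\dots,m_{K_n}$ is similar to it.
\end{definition}

The second promoter may have any state graph and any transcription rates. By Lemma \ref{lem:int}, the moments of an identifiable promoter determine the law of its rate process. If the $u_i$ are distinct, they determine $(Q,u)$ up to relabelling.

\begin{theorem}\label{thm:gen}
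For every strongly connected $\Gamma$ and every non-constant $u\in[0,\infty)^n$, there is a non-zero real polynomial $H$ such that $(Q(x),u)$ is identifiable whenever $x\in(0,\infty)^E$ and $H(x)\ne0$. The same holds, with a polynomial $H(x,u)$, if the $u_i$ are treated as free parameters.
\end{theorem}

For constant $u$, the rate process is constant and is determined by $m_1$, so there is nothing to prove in that case.

We use the following facts about semialgebraic sets \cite[Chapter 2]{BCR}. They are closed under Boolean operations and projections. Semialgebraic maps do not increase dimension. A discrete semialgebraic set is finite. A semialgebraic subset of $\R^d$ has Lebesgue measure zero if and only if its dimension is less than $d$, and it then lies in the zero set of a non-zero polynomial.

\subsection{Proof of Theorem \ref{thm:gen}}

We first show that $(Q(x),u)$ is regular for almost every $x$.

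\subsubsection{Step 1. Conditions (A) and (C)}

Let $\tau(x)$ be the polynomial vector of the Appendix, which is proportional to $\pi$. Conditions (A) and (C) hold wherever the polynomials
\[
\Delta_A=\det\bigl(\ell;\ \ell U;\ \ell UV;\ \dots;\ \ell UV^{n-2}\bigr),\qquad
\Delta_C=\det\bigl(\tau,\ U\tau,\ VU\tau,\ \dots,\ V^{n-2}U\tau\bigr)
\]
do not vanish. The first determinant is written by rows and the second by columns. We show that neither is identically zero.

Work over the field $\mathbb K=\R(x)$. The matrix $V$ preserves the hyperplane $W=\ker\ell\subset\mathbb K^n$, and its characteristic polynomial on $W$ is $\det(\lambda-Q(x))/\lambda$. By Lemma \ref{lem:irr} of the Appendix, this polynomial is irreducible over $\mathbb K$. Thus $W$ has no $V$-invariant subspaces other than $0$ and $W$.

The vectors $y\in W$ with $\ell UV^jy=0$ for $0\le j\le n-2$ form an invariant subspace, by the Cayley--Hamilton theorem. It is not $W$, because $\ell U$ is not proportional to $\ell$. So it is zero, and $\Delta_A\ne0$.

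The vector $y=U\pi-(\ell U\pi)\pi$ lies in $W$. It is non-zero, because $u$ is non-constant and no entry of $\pi$ vanishes. Hence $y,Vy,\dots,V^{n-2}y$ is a basis of $W$. Since $\pi\notin W$ and $V^jy=V^jU\pi$ for $j\ge1$, we get $\Delta_C\ne0$.

\subsubsection{Step 2. Condition (B)}

Let $S=\{i:u_i=a\}$ be a non-empty level set of $u$. It is a proper subset of the states. Let $Q_S$ be the corresponding principal submatrix of $Q(x)$, and let $\mathbf 1$ be the column of ones indexed by $S$. After transposition, we see that (B) holds wherever all the polynomials
\[
\Delta_S=\det\bigl(\mathbf 1,\ Q_S\mathbf 1,\ \dots,\ Q_S^{|S|-1}\mathbf 1\bigr)
\]
are non-zero. It is enough to find, for each $S$, one point of $\R^E$ at which $\Delta_S\neq0$.

For each $i\in S$, select the first arc of a shortest path from $i$ to the complement of $S$. Give these arcs pairwise distinct positive rates $c_i$, and give all other arcs rate zero. The time needed to leave $S$ from $i$ is then a sum of independent exponential variables with distinct rates, one of which is $c_i$. Its survival function $(e^{tQ_S}\mathbf 1)_i$ contains $e^{-c_it}$ with the non-zero coefficient $\prod_j c_j/(c_j-c_i)$, where $j$ runs over the later states of the path in $S$. Hence any polynomial $p$ with $p(Q_S)\mathbf 1=0$ vanishes at the $|S|$ points $-c_i$. This means that $\Delta_S\ne0$ at the chosen point.

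\subsubsection{Step 3. Condition (D) and conclusion}

Replacing $x$ by $sx$, $s>0$, multiplies all the numbers in (D) by $s$. So each ray from the origin contains at most countably many points where (D) fails. The set of such points is closed in $(0,\infty)^E$, and integration in polar coordinates shows that it has measure zero.

Thus $(Q(x),u)$ is regular for almost every $x$. By Theorem \ref{thm:mom} and Corollary \ref{cor:main}, regular promoters are identifiable.

By \eqref{rec}, each moment is a rational function of the parameters, with denominator non-zero at every promoter. Irreducibility of a generator and similarity of two promoters are semialgebraic conditions. Hence the set of $x$ for which $(Q(x),u)$ is not identifiable is semialgebraic. It has measure zero, so it lies in the zero set of a non-zero polynomial. If $u$ also varies, the exceptional set is again semialgebraic, and it has measure zero by Fubini's theorem. \hfill$\Box$

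\begin{remark}
The theorem also holds within the class of promoters satisfying detailed balance. Let $\Gamma$ be symmetric, and write $x_{ij}=w_ic_{ij}$ with $w_i>0$ and $c_{ij}=c_{ji}>0$. Setting $c_{ij}=0$ off a spanning tree, we obtain all generators on that tree with arcs in both directions. Steps 1 and 2, applied to the tree, show that $\Delta_A$, $\Delta_C$ and the $\Delta_S$ are non-zero polynomials in $(w,c)$. Step 3 applies with $c$ replaced by $sc$.
\end{remark}

\section{The minimal number of moments}

We now take the complete graph and let the transcription rates vary, so that there are $n^2$ parameters. The word \emph{generic} means outside the zero set of a non-zero polynomial in these parameters.

\begin{theorem}\label{thm:opt}
Let $n\ge2$, and let $\mathcal P$ be a generic promoter with $n$ states.
\begin{itemize}
\item[(i)] Only finitely many promoters with at most $n$ states have the same moments $m_1,\dots,m_{n^2}$ as $\mathcal P$.
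\item[(ii)] There is an integer $k_0$, depending on $\mathcal P$, such that for each $k\ge k_0$ the $n^2+1$ numbers $m_1,\dots,m_{n^2},m_k$ determine $\mathcal P$ up to relabelling, among all promoters with at most $n$ states.
\end{itemize}
\end{theorem}

The number $n^2$ in (i) is optimal. By the constant rank theorem, any fixed list of fewer than $n^2$ moments is constant along some curve through a generic promoter.

\subsection{Proof of Theorem \ref{thm:opt}}

\subsubsection{Step 1. The Jacobian in the limit of slow switching}

\begin{proposition}\label{prop:jac}
The Jacobian determinant of the rational map $\Phi:(Q,u)\mapsto(m_1,\dots,m_{n^2})$ is not identically zero.
\end{proposition}

\begin{proof}
We use as coordinates the vector $u$, the stationary distribution $\pi$, and the fluxes $f_{ij}=\pi_iQ_{ij}$, $i\ne j$. The fluxes range over an open cone in the space
\begin{equation}\label{bal}
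\Bigl\{f:\ \sum_{i\ne j}f_{ij}=\sum_{i\ne j}f_{ji}\ \text{ for all } j\Bigr\},
\end{equation}
which has dimension $(n-1)^2$. By \eqref{rec}, the moments are rational in $(\pi,u,f)$ and regular at $f=0$. It suffices to prove that the differential is injective at a point with $f=0$, all $\pi_j>0$, and $u_1<\dots<u_n$.

At $f=0$ we have $Y_j=\pi_je^{u_jz}$. By \eqref{sys} and \eqref{bal}, the derivative $\dot Y$ in the direction $f$ satisfies
\[
z\dot Y_j'=zu_j\dot Y_j+\sum_{i\ne j}f_{ij}\,(e^{u_iz}-e^{u_jz}),\qquad \dot Y_j(0)=0 .
\]
Its solution is
\[
\dot Y_j=\sum_{i\ne j}f_{ij}\int_{u_j}^{u_i}\frac{e^{tz}-e^{u_jz}}{t-u_j}\,dt .
\]
Therefore the derivative of $m_k$ along a tangent vector $(\dot\pi,\dot u,f)$ is $\Lambda(t^k)$, where
\[
\Lambda(p)=\sum_j\bigl(\dot\pi_j\,p(u_j)+\pi_j\dot u_j\,p'(u_j)\bigr)
+\sum_{i\ne j}f_{ij}\int_{u_j}^{u_i}\frac{p(t)-p(u_j)}{t-u_j}\,dt .
\]
Also $\Lambda(1)=\sum_j\dot\pi_j=0$. So if the tangent vector is in the kernel of the differential, $\Lambda$ vanishes on all polynomials of degree at most $n^2$.

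Let $\omega(t)=\prod_j(t-u_j)$. Taking $p=\omega^2q$, we obtain
\begin{equation}\label{orth}
\int_{u_1}^{u_n}\omega^2q\,\varphi\,dt=0\qquad\text{whenever }\deg q\le n(n-2).
\end{equation}
Here $\varphi$ is given on the interval $(u_k,u_{k+1})$, $1\le k\le n-1$, by
\[
\varphi(t)=\sum_{j=1}^n\frac{c_{kj}}{t-u_j},\qquad
c_{kj}=\begin{cases}\ \ \sum_{i>k}f_{ij},& j\le k,\\[2pt] -\sum_{i\le k}f_{ij},& j>k.\end{cases}
\]
The sum $\sum_jc_{kj}$ is the net flux into $\{1,\dots,k\}$, which is zero by \eqref{bal}. Hence on this interval $\varphi=A_k/\omega$, where $A_k$ is a polynomial of degree at most $n-2$.

Cut $(u_1,u_n)$ at $u_2,\dots,u_{n-1}$, and at the zeros of each non-zero $A_k$ in its own interval. There are at most $(n-2)+(n-1)(n-2)=n(n-2)$ cuts. Between consecutive cuts, $\varphi$ has constant sign or vanishes identically. So there is a non-zero polynomial $q$, with simple zeros at some of the cuts and no other zeros, such that $q\varphi\ge0$. By \eqref{orth}, $\varphi=0$, and so all $c_{kj}$ vanish. With the convention $c_{0j}=c_{nj}=0$, we have $f_{ij}=c_{i-1,j}-c_{ij}$ for $i\ne j$. Thus $f=0$.

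Finally, $2n-1\le n^2$, so the values $p(u_j)$ and $p'(u_j)$ can be prescribed arbitrarily by a polynomial of degree at most $n^2$. This gives $\dot\pi=\dot u=0$.
\end{proof}

\subsubsection{Step 2. Finiteness of the fibre}

Consider the promoters with fewer than $n$ states, the $n$-state promoters with two equal transcription rates, and the $n$-state promoters at which the Jacobian of $\Phi$ vanishes. These form semialgebraic families of dimension less than $n^2$. So their vectors $(m_1,\dots,m_{n^2})$ lie in the zero set of a non-zero polynomial $H_1$. By Proposition \ref{prop:jac}, $H_1\circ\Phi$ is a non-zero rational function.

Suppose that $H_1(\Phi(\mathcal P))\neq0$. Then each promoter with at most $n$ states and the same first $n^2$ moments has exactly $n$ states and distinct transcription rates. It is also an isolated point of the fibre of $\Phi$. This fibre is semialgebraic and discrete, hence finite. This proves (i).

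\subsubsection{Step 3. The Laplace transform and the last moment}

By Theorem \ref{thm:gen}, we may assume that $\mathcal P$ is identifiable. Then every promoter in the finite fibre, other than the relabellings of $\mathcal P$, has a different mRNA law. So (ii) follows from the next lemma.

\begin{lemma}
Suppose that two promoters, each with pairwise distinct transcription rates, have different mRNA laws. Then $m_k\ne\wt m_k$ for all sufficiently large $k$.
\end{lemma}

\begin{proof}
With $X$ as in \eqref{X}, put $F_i(t)=\mathbb P(X\le t,\ \sigma_0=i)$. Then $Y(z)=\int e^{tz}\,dF(t)$. Since $V\pi=0$, the function $VF$ has compact support, and $VY=-z\int e^{tz}\,VF(t)\,dt$. By uniqueness of the Laplace transform, \eqref{sys} becomes the identity of measures
\[
(t-U)\,dF=-VF\,dt .
\]
Away from the $u_i$, the vector $F$ is therefore an analytic solution of the Fuchsian system $F'=-(t-U)^{-1}VF$. The residue at $u_i$ has only one non-zero row, and its eigenvalues $0$ and $-V_{ii}$ are real.

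At a simple pole $b$, the solutions of a linear system are finite sums of terms
\begin{equation}\label{loc}
(b-t)^\rho\,\log^j(b-t)\,a(t),
\end{equation}
where $a$ is holomorphic at $b$ and $\rho$ is congruent modulo $\mathbb Z$ to an eigenvalue of the residue \cite[Chapter 4]{CL}. Hence, immediately to the left of any real point $b$, the difference $\delta=\ell F-\wt\ell\wt F$ is a finite sum of terms \eqref{loc} with real $\rho$. Such a sum either vanishes identically or is asymptotic to a single term $c\,(b-t)^\rho\log^j(b-t)$ with $c\neq0$.

The function $\delta$ is right-continuous, not identically zero, and has compact support in $[0,\infty)$. Let $b>0$ be the right end of its support. By the previous paragraph, $\delta$ has a strict constant sign on some interval $(b-\varepsilon,b)$ with $0<\varepsilon<b$. Now
\[
m_k-\wt m_k=-k\int_0^b t^{k-1}\delta(t)\,dt .
\]
The integral over $(0,b-\varepsilon)$ is $O((b-\varepsilon)^k)$. The integral over $(b-\varepsilon,b)$ has modulus at least a positive constant times $(b-\varepsilon/2)^k$. So the sum is non-zero for all large $k$.
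\end{proof}

This completes the proof of Theorem \ref{thm:opt}. \hfill$\Box$

\section{Examples and applications}

\subsection{Coalescing transcription rates}

When some $u_i$ coincide, Theorem \ref{thm:gen} reduces the recovery of the individual switching rates to the linear equations \eqref{int}. These are the usual similarity relations for aggregated Markov chains \cite{Kie}. The outcome depends on the graph, as the following two cases show.

Suppose first that $\mathcal P$ is regular and all its switching rates are positive. Let $n_1,\dots,n_r$ be the multiplicities of the transcription rates. The invertible real matrices $T$ with $TU=UT$ and $\ell T=\ell$ form a group of dimension $\sum_an_a(n_a-1)$. For $T$ near the identity, $T^{-1}VT$ is again the transpose of a generator with positive rates. If $T$ commutes with $V$, it fixes $\ell$ and all the rows $\ell UV^j$, so $T=I$ by (A). Thus $\mathcal P$ lies in a family of similar promoters of dimension $\sum_an_a(n_a-1)$. Even a complete record of the rate process cannot distinguish between them.

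Now let $\Gamma$ be the chain $1\leftrightarrow2\leftrightarrow\dots\leftrightarrow n$, with
\[
u_1=\dots=u_p<u_{p+1}=\dots=u_n,\qquad 1\le p<n.
\]
This allows any number of inactive and of active states. We claim that two similar promoters of this type are equal. Comparing spectra gives $\wt U=U$, so $T=T_1\oplus T_2$ is block diagonal. Let $e_j$ be the standard basis vectors. Each off-diagonal block of $V$ and of $\wt V$ has just one non-zero entry. Hence $VT=T\wt V$ shows that $e_p$ is an eigenvector of both $T_1$ and $T_1^T$. The diagonal blocks of $V$ and $\wt V$ are tridiagonal, with non-zero entries next to the diagonal. Applying their powers and those of their transposes to $e_p$, we see that $T_1$ and $T_1^T$ preserve each subspace spanned by $e_p,e_{p-1},\dots,e_{p-j}$. So $T_1$ is diagonal, and likewise $T_2$. Then $\ell T=\ell$ gives $T=I$. Therefore, within this class, the mRNA law generically determines $p$, both transcription rates and all $2n-2$ switching rates.

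\subsection{Detailed balance and incomplete detection}

Let $\mathcal P$ be identifiable, with distinct $u_i$. Then its mRNA law determines $Q$ up to relabelling, and hence decides whether detailed balance holds. In particular, $\mathcal P$ has the same mRNA law as the promoter obtained by reversing $\sigma$ in time only if $Q$ is reversible.

Suppose that each molecule is detected independently with an unknown probability $\eta>0$. The observed count then has generating function $g(\eta z)$, which is that of the promoter $(Q,\eta u)$. Conditions (A)--(D) do not depend on $\eta$. So for a regular promoter with distinct transcription rates, $Q$ and the ratios of the $u_i$ are still determined.

\subsection{Transcription accompanied by a change of state}

In a more general model, a transition $i\to j$ may itself release a molecule; see for example \cite{Gen}. Let $D_1$ be the matrix of rates of the productive events, with diagonal entries $u_i$. Let $Q$ be the generator of $\sigma$, counting both silent and productive transitions, and assume that it is irreducible. The transcription events form a Markovian arrival process. The derivation in Section \ref{sec:sys} again gives $zY'=(zU+V)Y$, now with $U=D_1^T$ and $V=Q^T$.

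\begin{corollary}
Fix a strongly connected graph of silent transitions on $n\ge2$ states and any set of productive transitions. Let their rates and $u_1,\dots,u_n$ be generic. Then every model of this kind with at most $n$ states and the same $m_1,\dots,m_{K_n}$ has the same law of the stationary point process of transcription events.
\end{corollary}

\begin{proof}
Consider $\Delta_A$, $\Delta_C$, the discriminant of $U$, and $\det(\ell;\ell U;\dots;\ell U^{n-1})$. None of these polynomials is identically zero, as one sees by taking $D_1$ diagonal with distinct entries. Where they are all non-zero, $U$ has simple spectrum and (A), (B), (C) hold. Multiplying all the rates by $s$ leaves the projectors $P_a$ unchanged, so (D) holds almost everywhere, as in Section \ref{sec:gen}.

Since $U$ has simple spectrum, Theorem \ref{thm:main}(i) applies with no condition on $\wt U$. Together with Theorem \ref{thm:mom}, it gives similarity for almost all parameters. The exceptional set is semialgebraic, so it lies in a hypersurface. Finally, the probability density of finding exactly the events $t_1<\dots<t_r$ in $[0,t]$ is
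\[
\ell\,e^{(t-t_r)(V-U)}U\,e^{(t_r-t_{r-1})(V-U)}\cdots U\,e^{t_1(V-U)}\pi ,
\]
which is invariant under similarity.
\end{proof}

The corollary requires all the $u_i$ to be free. We make no claim for schemes that force $D_1$ to be non-diagonalizable.

\subsection{The hypotheses cannot be dropped}\label{sec:sharp}

Take $u=(0,\rho,2\rho)$ with $\rho>0$, and
\[
Q_{12}=Q_{32}=\alpha>0,\qquad Q_{21}=Q_{23}=\mu>0,\qquad Q_{13}=Q_{31}=\nu\ge0 .
\]
Removing the factor $e^{\rho z}$ from $Y$ and rescaling $z$, we may compute with $U=\diag(-1,0,1)$. The functions $g$ and $v=Y_1+Y_3$ are then even, $w=Y_3-Y_1$ is odd, and
\[
g'=w,\qquad zw'=zv-(\alpha+2\nu)w,\qquad zv'=zw-(\alpha+2\mu)v+2\mu g .
\]
If $g=\sum_kg_kz^{2k}$, these equations give
\[
\frac{g_{k+1}}{g_k}=\frac{2k+2\mu}{(2k+2)(2k+1+\alpha+2\nu)(2k+\alpha+2\mu)} .
\]
In the original variables, therefore,
\begin{equation}\label{F12}
g(z)=e^{\rho z}\,{}_1F_2\Bigl(\mu;\ \frac{1+\alpha}{2}+\nu,\ \frac{\alpha}{2}+\mu;\ \frac{\rho^2z^2}{4}\Bigr).
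\end{equation}

\emph{Genericity is needed.} For $c>1/2$, the choices $(\alpha,\mu,\nu)=(2c,c,0)$ and $(1,c,2c-1)$ only exchange the two lower parameters in \eqref{F12}. They give two different three-state promoters, with distinct transcription rates and the same mRNA law. Here (A) fails, because the eigenvector $(1,-2,1)^T$ of $V$ is annihilated by $\ell$ and $\ell U$. For irrational $c$, the first promoter satisfies (B), (C) and (D). So (A) cannot be omitted from Theorem \ref{thm:main}.

\emph{The bound on the number of states is needed.} Let $\mu=(1+\alpha)/2+\nu$ and $a=\alpha+\nu$. By Kummer's second formula, \eqref{F12} reduces to
\[
e^{\rho z}\,{}_0F_1\Bigl(;\,a+\tfrac12;\ \frac{\rho^2z^2}{4}\Bigr)={}_1F_1(a;\,2a;\,2\rho z).
\]
This is the generating function of the two-state promoter with transcription rates $0,2\rho$ and both switching rates equal to $a$ \cite{PY}. That promoter is regular when $a$ is not an integer. Thus a regular promoter can share its mRNA law with a larger promoter whose rate process is different. By Theorem \ref{thm:main}(ii), this can happen only when the larger promoter violates (C) or (D).

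\appendix
\section{Appendix}

Let $\Gamma$ and $Q(x)$ be as in Section \ref{sec:gen}. Let $\tau_i(x)$ be the principal minor of $-Q(x)$ obtained by deleting row and column $i$. The column vector $\tau=(\tau_i)$ satisfies $V\tau=0$. The matrix-tree theorem \cite[Section 5.6]{Sta} states that $\tau_i$ is the sum, over the spanning trees of $\Gamma$ directed towards $i$, of the products of the rates of their arcs. In particular, $\tau_i\ne0$, because $\Gamma$ is strongly connected. Call the rates of the arcs leaving $j$ the \emph{$j$-th group} of variables. Each monomial of $\tau_i$ contains one variable from each group $j\ne i$, and none from the $i$-th group.

\begin{lemma}\label{lem:irr}
The polynomial $\chi(\lambda,x)=\det(\lambda-Q(x))/\lambda$ is irreducible in $\R(x)[\lambda]$.
\end{lemma}

\begin{proof}
The polynomial $\chi$ is monic in $\lambda$ and homogeneous of degree $n-1$ in $(\lambda,x)$, and $\chi(0,x)=\sum_i\tau_i(x)$. It has total degree at most one in each group, because the $j$-th group occurs only in row $j$ of $Q(x)$. By Gauss's lemma, it suffices to exclude a factorization $\chi=\chi_1\chi_2$ in $\R[\lambda,x]$ with homogeneous factors of degrees $d_1,d_2\ge1$.

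Let $I_s$ be the set of groups occurring in $\chi_s$. The sets $I_1$ and $I_2$ are disjoint, since the degree in a group is additive under multiplication. As $|I_1|+|I_2|\le n=d_1+d_2+1$, we have $|I_s|\le d_s$ for some $s$. The polynomial $\chi_s(0,x)$ is non-zero and homogeneous of degree $d_s$, and has degree at most one in each group. Hence $|I_s|=d_s\ge1$, and each of its monomials contains a variable from every group in $I_s$.

Choose $i\in I_s$ and set the variables of the $i$-th group to zero. Then $\chi_s(0,x)$ vanishes, and so does $\chi(0,x)$. But this substitution turns $\sum_j\tau_j$ into $\tau_i\ne0$, a contradiction.
\end{proof}

\end{document}
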